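\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\wt}{\mathtt{wt}}
\newcommand{\apwt}{\mathtt{apwt}}
\newcommand{\Erect}{\mathtt{Erect}}
\newcommand{\EqSYT}{\mathtt{EqSYT}}
\newcommand{\fac}{\mathtt{factor}}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\twobytwo}[3]{\begin{picture}(40,50)(0,-7)
\multiput(0,0)(20,0){3}{\line(0,1){40}}
\multiput(0,0)(0,20){3}{\line(1,0){40}}
\put(7,6){$#1$}\put(27,6){$#2$}#3\end{picture}}

\begin{document}
\pagestyle{plain}
\title{A short proof of the equivariant jeu de taquin rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{jeu de taquin} rule of [Thomas-Yong '18]
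for the equivariant Schubert calculus of Grassmannians. As in
[Stembridge '02] and [Kreiman '10], we multiply an alternant by a symmetric
polynomial. Carried out one label at a time, this multiplication builds the
edge labeled tableaux directly, and no involution is needed. Beyond the
Schubert basis, the only geometric input is the formula for multiplication
by the divisor class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
H.~Thomas and A.~Yong \cite{TY} express the equivariant Schubert structure
coefficients of a Grassmannian as weighted counts of edge labeled tableaux
with a prescribed rectification. The purpose of this paper is to give a
simpler proof of their theorem.

The proof in \cite{TY} rests on a second \emph{jeu de taquin}, which has four
kinds of swaps and outputs formal sums of tableaux. This algorithm is shown to
be well-defined, weight preserving and reversible. These properties yield a
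recurrence, whose initial values are checked against double Schubert
polynomials. The outcome is a rule in terms of lattice tableaux, which is then
translated into the rectification rule.

We obtain the lattice rule from the one-variable identity (\ref{eqn:step})
below. Its two terms say ``put the label in a new box'' and ``put the label on
an edge''. Whenever the new boxes fail to give a Young diagram, the
corresponding term is symmetric in two variables, and antisymmetrization kills
it. The symmetry holds because two bidiagonal matrices commute. We also
shorten the translation to rectification, by organizing it around one property
that slides preserve.

\subsection{Schubert calculus of Grassmannians}
Fix $0<k<n$, and put $m=n-k$ and $[m]=\{1,\ldots,m\}$. Young diagrams are drawn
in English notation, $(r,c)$ is the box in row $r$ and column $c$, and
$\lambda'_c$ is the height of column $c$ of $\lambda$. Let $\Lambda$ be the
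$k\times m$ rectangle.

The diagonal torus ${\sf T}\subseteq GL_n$ acts on $X=Gr(k,\mathbb C^n)$. The
ring $H_{\sf T}(X)$ is free over $R=\mathbb Z[t_1,\ldots,t_n]$, with basis the
{\bf equivariant Schubert classes} $\sigma_\lambda$ for
$\lambda\subseteq\Lambda$. Here $\sigma_\emptyset=1$, and our conventions are
those of \cite{TY}. Write
\[\sigma_\lambda\cdot\sigma_\mu=\sum_{\nu\subseteq\Lambda}
C_{\lambda,\mu}^\nu\,\sigma_\nu .\]
Give the box $(r,c)$ the weight $\beta(r,c)=t_{k+c-r}-t_{k+c-r+1}$. We will use
the {\bf equivariant Pieri rule} \cite[Proposition~2]{KT}:
\begin{equation}\label{eqn:pieri}
\sigma_{(1)}\cdot\sigma_\lambda=\varepsilon(\lambda)\sigma_\lambda
+\sum_{\lambda^+}\sigma_{\lambda^+},\qquad
\varepsilon(\lambda)=\sum_{(r,c)\in\lambda}\beta(r,c)
=\sum_{c=1}^m\bigl(t_{k+c-\lambda'_c}-t_{k+c}\bigr),
\end{equation}
where $\lambda^+\subseteq\Lambda$ runs over the diagrams obtained by adding one
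box to $\lambda$.

A first formula for $C_{\lambda,\mu}^\nu$ comes from work of
A.~Molev-B.~Sagan \cite{MS}. Positive rules were found by A.~Knutson-T.~Tao
\cite{KT}, using puzzles, and by V.~Kreiman \cite{Kreiman} and A.~Molev
\cite{Molev}, using barred tableaux. P.~Zinn-Justin \cite{ZJ} proved the puzzle
rule by integrability. For later work on edge labeled tableaux, see the survey
of C.~Robichaux-H.~Yadav-A.~Yong \cite{RYY}, and the Cauchy identity of
A.~Gunna-T.~Scrimshaw \cite{GS} that pairs them with factorial Schur
polynomials.

\subsection{Tableaux with edge labels}
The definitions in this subsection and the next are from \cite{TY}. Let
$\lambda\subseteq\nu$ have at most $m$ columns. The {\bf edges} of
$\nu/\lambda$ in column $c\in[m]$ are the southern edges of the positions
$(r,c)$ with $\lambda'_c\le r\le\nu'_c$. The case $r=0$ refers to the top
border. (Tableaux with a label on that border contribute zero to both rules
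below, so it is immaterial whether one allows them.)

A filling puts one positive integer in each box of $\nu/\lambda$ and a finite
set of positive integers, possibly empty, on each edge. It is
{\bf semistandard} if
\begin{itemize}
\item the box labels weakly increase along each row; and
\item the labels of each column strictly increase from top to bottom, where the
labels on an edge are read in increasing order.
\end{itemize}
It has {\bf content} $\mu$ if each $i$ occurs $\mu_i$ times. Let
$\EqSYT(\nu/\lambda,\ell)$ be the set of semistandard tableaux whose labels are
$1,\ldots,\ell$, each used once. The {\bf row superstandard} tableau $T_\mu$
has shape $\mu$ and no edge labels, and its rows, read in turn from the top,
spell $1,2,\ldots,|\mu|$.

\subsection{Equivariant jeu de taquin}
Let $\nu\subseteq\Lambda$ and $T\in\EqSYT(\nu/\lambda,\ell)$. A {\bf slide}
begins with a hole at a southeast corner of the inner shape $\lambda$. At most
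two labels compete for the hole. One is the label of the box to its right. The
other is the least label on its southern edge or, if that edge is empty, the
label of the box below. The smaller competitor moves into the hole. If it came
from a box, that box becomes the hole and we continue. If it came from an edge,
the slide ends. If there is no competitor, the hole is deleted and the slide
ends.

To {\bf rectify column $c$} is to slide into the boxes
$(\lambda'_c,c),\ldots,(1,c)$ in turn. Rectifying the columns
$m,m-1,\ldots,1$, in that order, produces $\Erect(T)$.

Let $e$ be an edge label of $T$ in column $c$. If $e$ is still on an edge when
column $c$ has been rectified, set $\fac(e)=0$. Otherwise, $\fac(e)$ is the sum
of $\beta$ over the boxes that $e$ occupies while column $c$ is being
rectified, and over the labeled boxes to the right of $e$, in its row, when
that column is finished. Let $\wt(T)=\prod_e\fac(e)$.

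\begin{Theorem}[{Thomas-Yong \cite[Theorem~1.2]{TY}}]\label{thm:main}
For all $\lambda,\mu,\nu\subseteq\Lambda$,
\[C_{\lambda,\mu}^\nu=\sum_{\substack{T\in\EqSYT(\nu/\lambda,|\mu|)\\
\Erect(T)=T_\mu}}\wt(T).\]
\end{Theorem}

The sum is understood to be empty if $\lambda\not\subseteq\nu$.

\begin{Example}
Let $k=m=2$, $\lambda=(2)$, $\mu=(2,1)$ and $\nu=(2,2)$. Three tableaux
contribute:
\[\twobytwo{1}{2}{\put(7,-5){$3$}}\qquad\qquad
\twobytwo{1}{2}{\put(27,-5){$3$}}\qquad\qquad
\twobytwo{1}{3}{\put(27,17){$2$}}\]
Their edge labels enter the boxes $(2,1)$, $(2,2)$ and $(1,2)$, respectively.
Thus $C_{\lambda,\mu}^\nu=(t_1-t_2)+(t_2-t_3)+(t_3-t_4)=t_1-t_4$.\qed
\end{Example}

The argument closest to ours is that of Kreiman \cite{Kreiman}, who extends
J.~Stembridge's proof \cite{Stembridge} of the classical rule. From them we
take the idea of multiplying a (factorial) alternant by a tableau generating
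function. Kreiman cancels the unwanted terms by refining barred tableaux to
hatted tableaux and constructing Bender-Knuth type involutions on the latter.
Lemma~\ref{lemma:sym} takes the place of that construction. The sources of the
other ingredients are given in Section~\ref{sec:final}.

\subsection{Organization}
Section~\ref{sec:lattice} states and proves the lattice rule. In
Section~\ref{sec:jdt} we deduce Theorem~\ref{thm:main}. We close with some
remarks in Section~\ref{sec:final}.

\section{Lattice tableaux compute Schubert calculus}\label{sec:lattice}

In this section $\mu\subseteq\Lambda$. Other diagrams have at most $m$ columns,
but may have any number of rows unless we say otherwise. Set $t_j=0$ for
$j\le0$.

\subsection{Statement of the lattice rule}
For $B\subseteq[m]$ and $0\le c\le m$, let $B(c)$ be the number of elements of
$B$ that exceed $c$. Write $B\succeq B'$ if $B(c)\ge B'(c)$ for all such $c$.
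For $1\le i\le k$, put
\[a_i(B,c)=k+1-i+c+B(c)\in\{1,\ldots,n\}.\]

Let $S$ be a semistandard tableau with labels at most $k$, and let $B_i(S)$ be
the set of columns that contain an $i$. Call $S$ {\bf lattice} if
$B_1(S)\succeq\cdots\succeq B_k(S)$. A label in the box $(r,c)$, or on the
southern edge of $(r,c)$, has {\bf depth} $r$. Define
\begin{equation}\label{eqn:apwt}
\apwt(S)=\prod\bigl(t_{k+c-r}-t_{a_i(B_i(S),c)}\bigr),
\end{equation}
with one factor for each edge label, where $i$ is the value of the label, $c$
its column and $r$ its depth. Let $D_{\lambda,\mu}^\nu$ be the sum of
$\apwt(S)$ over the lattice semistandard tableaux of shape $\nu/\lambda$ and
content $\mu$. In particular $D_{\lambda,\mu}^\nu=0$ unless
$\lambda\subseteq\nu$.

\begin{Theorem}[{cf.~\cite[Theorem~3.1]{TY}}]\label{thm:lattice}
$C_{\lambda,\mu}^\nu=D_{\lambda,\mu}^\nu$ for all
$\lambda,\mu,\nu\subseteq\Lambda$.
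\end{Theorem}

A label $i$ is {\bf too high} if its depth is less than $i$. In \cite{TY}, a
tableau with such a label has weight zero by definition. The product
(\ref{eqn:apwt}) agrees with that convention:

\begin{Lemma}\label{lemma:high}
Let $S$ be a semistandard tableau of shape $\nu/\lambda$ with labels at most
$k$.
\begin{itemize}
\item[(a)] If $S$ is lattice and some label is too high, then $\apwt(S)=0$.
\item[(b)] If no label is too high and $\lambda'_c=0$, then column $c$ has no
edge labels, and each of its boxes $(r,c)$ contains $r$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\lambda^{(j)}$ be the Young diagram formed by $\lambda$ and the boxes
with labels at most $j$. The depth of a label $j$ is the height of its column
in $\lambda^{(j)}$. Take the least $i$ such that some label $i$ is too high.
Then the rightmost $i$, say in column $c$, is too high. So column $c$ has
height at most $i-1$ in $\lambda^{(i)}$. It has height at least $i-1$ in
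$\lambda^{(i-1)}$: if $i>1$, latticeness provides a label $i-1$ weakly to the
right of column $c$, and that label is not too high. Hence both heights are
$i-1$, and our $i$ is an edge label of depth $i-1$. Its factor is
$t_{k+c-i+1}-t_{k+1-i+c}=0$.

(b) The $j$-th label from the top of the column is at least $j$, so its depth
is at least $j$. That depth is the number of box labels among the first $j$
labels. Hence these are all box labels, and the $j$-th has depth and value $j$.
\end{proof}

For integers $h\le n$, let $v_h(x)=(x-t_{h+1})(x-t_{h+2})\cdots(x-t_n)$, so
that $v_n=1$. Then
\begin{equation}\label{eqn:step}
(x-t_a)\,v_h(x)=v_{h-1}(x)+(t_h-t_a)\,v_h(x).
\end{equation}
Let $\Alt=\sum_{w\in S_m}{\rm sgn}(w)\,w$ act on $R[x_1,\ldots,x_m]$ by
permuting the $x_c$. For a sequence of column heights
${\bf r}=(r_1,\ldots,r_m)$, and for a diagram $\lambda$, set
\[V_{\bf r}=\prod_{c=1}^m v_{k+c-r_c}(x_c),\qquad
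A_\lambda=\Alt\bigl(V_{(\lambda'_1,\ldots,\lambda'_m)}\bigr).\]
The part of $A_\lambda$ of top degree in $x$ is the ordinary alternant with the
strictly decreasing exponents $\lambda'_c+m-c$. Hence the $A_\lambda$ are
linearly independent over $R$.

\begin{Proposition}\label{prop:product}
For each $\mu\subseteq\Lambda$ there is a symmetric polynomial
$P_\mu\in R[x_1,\ldots,x_m]$ such that
$P_\mu A_\lambda=\sum_\nu D_{\lambda,\mu}^\nu A_\nu$ for every $\lambda$.
\end{Proposition}

\subsection{Proof of Proposition~\ref{prop:product}}
For $B\subseteq[m]$, $1\le j\le k$ and $0\le i\le k$, define
\[f_j(B)=\prod_{c\in B}\bigl(x_c-t_{a_j(B,c)}\bigr),\qquad
F_i(B)=\sum f_{i+1}(B_{i+1})\cdots f_k(B_k).\]
The sum is over the chains $B\succeq B_{i+1}\succeq\cdots\succeq B_k$ of
subsets of $[m]$ with $|B_j|=\mu_j$. In particular $F_k(B)=1$.

\begin{Lemma}\label{lemma:sym}
If $1\le c<m$ and $c+1\in B$, then $F_i(B)$ is symmetric in $x_c$ and
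$x_{c+1}$.
\end{Lemma}

\begin{proof}
We may assume $i<k$. Encode a chain by the vectors
${\bf a}(d)=(a_j(B_j,d))_{i<j\le k}$ for $0\le d\le m$. In passing from
${\bf a}(d)$ to ${\bf a}(d-1)$, entry $j$ stays fixed if $d\in B_j$ and drops
by one otherwise. The condition $B_{i+1}\succeq\cdots\succeq B_k$ says that
every ${\bf a}(d)$ is strictly decreasing.

Group the chains according to the vectors ${\bf a}(d)$ with $d\ne c$, and
consider one group. Its terms have the same factors in the variables other than
$x_c,x_{c+1}$. Write $p={\bf a}(c+1)$, $u={\bf a}(c)$ and $q={\bf a}(c-1)$;
only $u$ varies. Since $c+1\in B$, the inequality $B(c)\ge B_{i+1}(c)$ follows
from $B(c+1)\ge B_{i+1}(c+1)$. Thus $B$ imposes no condition on $u$, which
ranges over all strictly decreasing vectors with $p_j-u_j$ and $u_j-q_j$ in
$\{0,1\}$.

Let $M(x)$ be the $n\times n$ matrix with $M(x)_{a,a}=x-t_a$ and
$M(x)_{a,a-1}=1$, and zeros elsewhere. Apart from the common factors, our group
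contributes
\begin{equation}\label{eqn:group}
\sum_{u\text{ strictly decreasing}}\ \prod_j M(x_{c+1})_{p_j,u_j}\
\prod_j M(x_c)_{u_j,q_j}.
\end{equation}
The first product is the minor of $M(x_{c+1})$ with rows $p$ and columns $u$.
Indeed, a permutation $\pi$ that gives a nonzero term of this minor satisfies
$u_{\pi(j)}\ge p_j-1\ge p_{j+1}\ge u_{\pi(j+1)}$ for $i<j<k$, so it is the
identity. In the same way, the second product is the minor of $M(x_c)$ with
rows $u$ and columns $q$. By the Cauchy-Binet formula, (\ref{eqn:group}) is the
minor of $M(x_{c+1})M(x_c)$ with rows $p$ and columns $q$. These two matrices
differ by a scalar matrix, so they commute. Hence (\ref{eqn:group}) is
symmetric in $x_c$ and $x_{c+1}$.
\end{proof}

Put $P_\mu=F_0([m])$, which is symmetric by the lemma. Fix $\lambda$. For
$0\le i\le k$, let $\mathcal S_i$ be the set of lattice semistandard tableaux
with inner shape $\lambda$ and content $(\mu_1,\ldots,\mu_i)$. For such an $S$,
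let ${\bf r}(S)$ list the column heights of its outer shape, and set
$B_0(S)=[m]$. Define
\[G_i=\sum_{S\in\mathcal S_i}\apwt(S)\,
\Alt\bigl(F_i(B_i(S))\,V_{{\bf r}(S)}\bigr).\]
Then $G_0=P_\mu A_\lambda$ and $G_k=\sum_\nu D_{\lambda,\mu}^\nu A_\nu$. It
remains to show that $G_{i-1}=G_i$ for $1\le i\le k$.

Let $S\in\mathcal S_{i-1}$ and ${\bf r}={\bf r}(S)$. By definition,
$F_{i-1}(B_{i-1}(S))=\sum_B f_i(B)F_i(B)$, summed over the sets $B$ of size
$\mu_i$ with $B_{i-1}(S)\succeq B$. Apply (\ref{eqn:step}) once for each factor
of $f_i(B)$. This gives
\[F_{i-1}(B_{i-1}(S))\,V_{\bf r}=\sum_B\sum_{J\subseteq B}
\Biggl(\prod_{c\in B\setminus J}\bigl(t_{k+c-r_c}-t_{a_i(B,c)}\bigr)\Biggr)
F_i(B)\,V_{{\bf r}+J},\]
where ${\bf r}+J$ is obtained by adding $1$ to $r_c$ for each $c\in J$.

\smallskip
\noindent{\bf Case 1}: \emph{${\bf r}+J$ is not weakly decreasing.} Then for
some $c$ we have $r_c=r_{c+1}$, $c\notin J$ and $c+1\in J$. The factors of
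$V_{{\bf r}+J}$ in $x_c$ and in $x_{c+1}$ are both $v_{k+c-r_c}$. Also
$c+1\in B$. By Lemma~\ref{lemma:sym}, $F_i(B)V_{{\bf r}+J}$ is symmetric in
$x_c$ and $x_{c+1}$, so $\Alt$ kills it.

\smallskip
\noindent{\bf Case 2}: \emph{${\bf r}+J$ is weakly decreasing.} Attach a box
labeled $i$ to the bottom of each column of $S$ indexed by $J$, and put an $i$
on the lowest edge of each column indexed by $B\setminus J$. The result is a
tableau $S'\in\mathcal S_i$ with $B_i(S')=B$ and ${\bf r}(S')={\bf r}+J$. Its
weight is $\apwt(S)$ times the product in parentheses. Each
$S'\in\mathcal S_i$ arises from exactly one triple $(S,B,J)$, which is
recovered by removing the labels $i$.

\smallskip
Applying $\Alt$, multiplying by $\apwt(S)$ and summing over $S$ gives
$G_{i-1}=G_i$.\qed

\subsection{Proof of Theorem~\ref{thm:lattice}}
Define $R$-linear operators on $H_{\sf T}(X)$ by
$L_\mu(\sigma_\lambda)=\sum_{\nu\subseteq\Lambda}D_{\lambda,\mu}^\nu\sigma_\nu$.
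They have three properties.

\smallskip
\noindent\emph{(I) $L_{(1)}$ is multiplication by $\sigma_{(1)}$.} A tableau of
content $(1)$ is either a single box, of weight $1$, or a single edge label in
some column $c$, of weight $t_{k+c-\lambda'_c}-t_{k+c}$. Now compare with
(\ref{eqn:pieri}).

\smallskip
\noindent\emph{(II) $L_\mu(1)=\sigma_\mu$.} By Lemma~\ref{lemma:high}, a
lattice tableau with empty inner shape and nonzero weight has no edge labels,
and has only $i$'s in row $i$. There is one such tableau of content $\mu$. It
has shape $\mu$ and weight $1$.

\smallskip
\noindent\emph{(III) $L_\mu$ commutes with $L_{(1)}$.} Take the coefficient of
$A_\nu$ in $P_\mu P_{(1)}A_\lambda=P_{(1)}P_\mu A_\lambda$. By
Proposition~\ref{prop:product},
\[\sum_\rho D_{\lambda,(1)}^\rho D_{\rho,\mu}^\nu
=\sum_\rho D_{\lambda,\mu}^\rho D_{\rho,(1)}^\nu .\]
Only diagrams $\rho\subseteq\nu$ contribute. So for $\nu\subseteq\Lambda$, both
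sums may be restricted to $\rho\subseteq\Lambda$.

\smallskip
These properties give $L_\mu(\sigma_{(1)}^j)=\sigma_{(1)}^j\sigma_\mu$ for all
$j\ge0$. By (\ref{eqn:pieri}), multiplication by $\sigma_{(1)}$ is triangular
in the Schubert basis. Its diagonal entries $\varepsilon(\lambda)$ are
distinct, because the set $\{k+c-\lambda'_c:c\in[m]\}$ determines $\lambda$.
Thus, over the fraction field $K$ of $R$, the minimal polynomial of
$\sigma_{(1)}$ has degree $\dim_K K\otimes_R H_{\sf T}(X)$, and the powers of
$\sigma_{(1)}$ span this space. Hence $L_\mu$ is multiplication by
$\sigma_\mu$.\qed

\section{From lattice tableaux to jeu de taquin}\label{sec:jdt}

\subsection{Statement of the correspondence}
Fix $\lambda\subseteq\nu\subseteq\Lambda$ and $\mu\subseteq\Lambda$. The
{\bf color} of a label in $\{1,\ldots,|\mu|\}$ is its row in $T_\mu$. A filling
by these labels is {\bf ordered} if $j$ is in a column strictly to the left of
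$j+1$ whenever the two have the same color. It is {\bf tidy} if, in addition,
the depth of each label is at least its color.

Let $\overline T$ be the result of replacing each label of $T$ by its color.
The map $T\mapsto\overline T$ is a bijection from the ordered tableaux in
$\EqSYT(\nu/\lambda,|\mu|)$ to the semistandard tableaux of shape $\nu/\lambda$
and content $\mu$. Its inverse numbers the labels of each color from left to
right. An ordered $T$ is tidy exactly when no label of $\overline T$ is too
high. So Lemma~\ref{lemma:high}(b), which holds for every skew shape, says:
\begin{itemize}
\item[$(*)$] \emph{In a tidy tableau, a column that misses the inner shape has
no edge labels, and each of its labels lies in the row given by its color.}
\end{itemize}

\begin{Proposition}\label{prop:jdt}
For $T\in\EqSYT(\nu/\lambda,|\mu|)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Erect(T)=T_\mu$ and $\wt(T)\ne0$;
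\item[(ii)] $T$ is tidy and $\overline T$ is lattice.
\end{itemize}
When they hold, $\wt(T)=\apwt(\overline T)$.
\end{Proposition}

\subsection{Proof of Proposition~\ref{prop:jdt}}
Let $T^{(c)}$ be the tableau obtained once columns $m,\ldots,c$ have been
rectified. Let $N_i(c)$ be the number of labels of color $i$ in the columns
$\ge c$ of $T$. No label enters or leaves those columns on the way from $T$ to
$T^{(c)}$.

In each slide that we consider, there are no edge labels to the right of the
starting column. The northern edge of the hole is then always empty. As in the
classical case, rows and columns remain increasing after each move, if one
ignores the hole. (The one new check is that an edge label entering a box
exceeds the label to its left, if there is one. This holds because it exceeds
the label which that box held before the slide.)

\smallskip
\noindent\emph{(i) implies (ii):} We show that every filling met during the
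rectification is tidy, by working backwards from $T_\mu$. Depths never
increase, so the condition on depths holds throughout.

Suppose a move turns a filling that is not ordered into one that is. Then some
label $j$ moves left out of a column containing $j+1$. That column has already
been rectified, so it has no edge labels, since $\wt(T)\ne0$. Thus $j+1$ is in
the box just below $j$, and before the move we have
\[\begin{array}{|c|c|}\hline \bullet&j\\ \hline z&j+1\\ \hline\end{array}\]
where $\bullet$ is the hole. Now $z<j+1$, so $z<j$. The competitor from below
is at most $z$, and it would have moved instead of $j$, a contradiction.

In particular, $T$ and each $T^{(c)}$ are tidy. By $(*)$, the part of row $i$
of $T^{(c)}$ in the columns $\ge c$ has length $N_i(c)$. Therefore
$N_1(c)\ge N_2(c)\ge\cdots$ for every $c$, which says that $\overline T$ is
lattice.

\smallskip
\noindent\emph{The weights agree:} Continue to assume (i). Let $e$ be an edge
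label of $T$ of color $i$ and depth $r$, in column $c$. While that column is
rectified, $e$ enters $(r,c)$ and, by $(*)$, climbs to $(i,c)$. It then has
$p=N_i(c)-1=N_i(c+1)$ boxes to its right. The sum of $\beta$ along the hook
from $(r,c)$ through $(i,c)$ to $(i,c+p)$ telescopes, giving
\[\fac(e)=t_{k+c-r}-t_{k+1-i+c+p}.\]
This is the factor of the corresponding label of $\overline T$ in
(\ref{eqn:apwt}).

\smallskip
\noindent\emph{(ii) implies (i):} It suffices to show that each slide preserves
tidiness. For then $(*)$ shows that no edge label survives the rectification of
its column, so that $\wt(T)\ne0$, and also that $T^{(1)}=T_\mu$.

Consider a slide that starts in column $c$ of a tidy tableau, and write
$N_i=N_i(c)$. Since $\overline T$ is lattice, $N_1\ge N_2\ge\cdots$. By $(*)$,
each label to the right of column $c$ is a box label whose color is its row.
Suppose the hole has reached $(r,c)$ and the filling is still tidy. The labels
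above the hole have depth less than $r$, hence color less than $r$. If the hole
has no competitor, we are done. Otherwise there are three cases.

\smallskip
\noindent{\bf Case 1}: \emph{An edge label enters the hole.} No label changes
its column or depth, and the slide ends.

\smallskip
\noindent{\bf Case 2}: \emph{The label $b$ of $(r+1,c)$ moves up.} This
preserves tidiness unless $b$ has color $r+1$. In that event column $c$ has no
label of color $r$. Since $N_r\ge N_{r+1}\ge1$, there is one further right, in
row $r$. Hence $(r,c+1)$ holds a label of color $r$. It is smaller than $b$ and
would have moved instead, a contradiction.

\smallskip
\noindent{\bf Case 3}: \emph{The label $b$ of $(r,c+1)$ moves left.} Here $b$
has color $r$. Before the move, the labels below the hole exceed $b$ and lie to
its left. As the filling is ordered, their colors exceed $r$. So column $c$ has
no label of color $r$, and row $r$ ends in column $c+N_r$. The hole now travels
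to the end of row $r$, because labels of color $r$ are smaller than those of
color $r+1$.

Suppose there were a box below $(r,c+N_r)$. Then row $r+1$ would have labels in
columns $c,\ldots,c+N_r$. All of them would have color $r+1$, including the one
in column $c$, whose color exceeds $r$ and is at most its depth. This
contradicts $N_{r+1}\le N_r$. So the slide ends, having shifted $N_r$ labels of
color $r$ one step to the left. Their depths are unchanged. The tableau is
still ordered, since column $c$ had no label of color $r$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:jdt}, the sum in Theorem~\ref{thm:main} equals the sum
of $\apwt(S)$ over the lattice semistandard tableaux $S$ of shape $\nu/\lambda$
and content $\mu$ in which no label is too high. By Lemma~\ref{lemma:high}(a),
this is $D_{\lambda,\mu}^\nu$. By Theorem~\ref{thm:lattice}, it is
$C_{\lambda,\mu}^\nu$.\qed

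\section{Final remarks}\label{sec:final}

After reversing the order of the variables and of the parameters, $P_\mu$ is
the factorial Schur polynomial of the conjugate shape $\mu'$, and the $F_i(B)$
are flagged analogues. We did not need these identifications. The proof of
Lemma~\ref{lemma:sym} is an instance of the familiar method of nonintersecting
paths and commuting transfer matrices; compare
W.~Chen-B.~Li-J.~Louck \cite{CLL} and \cite{ZJ}. What we add is the observation
that this partial symmetry, used after each label, removes exactly the terms
that are not edge labeled tableaux.

The principle that (\ref{eqn:pieri}) controls all of the structure coefficients
underlies the recurrences of \cite{MS,KT,TY}. We used it in the form that the
divisor class generates the localized ring, which is also known; see, e.g.,
I.~Ciocan-Fontanine-B.~Kim-C.~Sabbah \cite{CKS}.

The weight $\apwt$, the notion of a label being too high, and the
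correspondence in Proposition~\ref{prop:jdt} are due to Thomas and Yong. Our
Section~\ref{sec:jdt} is a shorter verification of their correspondence
\cite[Section~3.2]{TY}. It shares with theirs the classical fact that slides
cannot create the ordered property. Their flexible \emph{jeu de taquin} plays
no role here, so we neither use nor reprove its independence of the
rectification order \cite[Theorem~2.3]{TY}.

\end{document}
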